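# A sharp uniqueness criterion and a stability threshold in Malkin's problem with Lipschitz perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study periodic solutions that bifurcate from a nondegenerate $k$-parameter family under a Lipschitz perturbation. To a zero of Malkin's function we attach a compact convex set $\mathcal J$ of $k\times k$ matrices. If all of them are invertible, the bifurcating solution is locally unique. Under a mild assumption on the dependence on $\varepsilon$, this condition is also necessary for uniqueness to survive smooth modifications that preserve Malkin's function. We also find the exact threshold for stability in terms of the algebraic multiplicity $m$ of the multiplier $1$. When the other multipliers are stable, a simple zero can generate a stable solution of a $C^1$ system if and only if $m\le 2k$.

## 1. Setting and previous results

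Consider
$$\dot x=f(t,x)+\varepsilon g(t,x,\varepsilon),\qquad x\in\mathbb R^n,\quad \varepsilon\in[0,1].\tag{1}$$
We make the standing assumptions of Buică, Llibre and Makarenkov [1].

* The functions $f$ and $g$ are $T$-periodic in $t$, and $f\in C^2$. The function $g$ is continuous, and Lipschitz in $x$ uniformly on compact sets.
* For $h$ near $0\in\mathbb R^k$, the unperturbed system has $T$-periodic solutions $p(t,h)$ with $p(0,h)=\xi(h)$, where $\xi$ is a $C^1$ immersion.
* The multiplier $1$ of $\dot y=A(t,h)y$, where $A(t,h)=f_x(t,p(t,h))$, has geometric multiplicity $k$.

Let $Y(t,h)$ be the fundamental matrix of this linear system with $Y(0,h)=I$. Put $\Phi(h)=Y(T,h)$ and $X(t,h)=D_hp(t,h)$. Let $U(t,h)$ be a $C^1$ matrix whose $k$ columns form a basis of the $T$-periodic solutions of $\dot u=-A(t,h)^{\top}u$.

We omit the argument $h$ when $h=0$, and write $x_0=p(\cdot,0)$, $X_0=X(0,0)$ and $U_0=U(0,0)$. Let $m$ be the algebraic multiplicity of the eigenvalue $1$ of $\Phi$. The time-$T$ map of (1) is $P_\varepsilon$. Integrals are over $[0,T]$ unless indicated otherwise, and "periodic" means $T$-periodic.

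Malkin's function is $M=M_0$, where
$$M_\varepsilon(h)=\int U(t,h)^{\top}g(t,p(t,h),\varepsilon)\,dt .$$
We assume $M(0)=0$, which is necessary for bifurcation from $x_0$. We say that **local uniqueness** holds if there is $r>0$ such that, for all small $\varepsilon>0$, equation (1) has exactly one periodic solution $x_\varepsilon$ with $|x_\varepsilon(0)-\xi(0)|<r$.

**Uniqueness.** For smooth $g$, local uniqueness at a simple zero of $M$ goes back to Malkin [2] and Loud [3]. For Lipschitz $g$ and general families, the best result I know is [1, Theorem 3]. It gives local uniqueness if $M$ is dilating near $0$, that is, $|M(h)-M(h')|\ge c|h-h'|$, and the following condition holds.

> **(A9)** For small $\delta>0$ there are numbers $\gamma(\delta)$, tending to $0$ with $\delta$, and sets $Z_\delta\subset[0,T]$ of measure at most $\gamma(\delta)$ with this property. For $t\notin Z_\delta$, $|\zeta|<\delta$ and $\varepsilon\le\delta$, the map $z\mapsto g(t,z+\zeta,\varepsilon)-g(t,z,0)$ is $\gamma(\delta)$-Lipschitz on the ball $B_\delta(x_0(t))$.

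The arXiv version of [1] centres this ball at $x_0(0)$. Its proof needs the form above, and the example in Section 2 shows that this correction is necessary.

For $f=0$, uniqueness and stability were proved under related conditions in [4, 5]. Degree methods give existence for rougher perturbations [6, 7]. The recent abstract uniqueness theorem of Mawhin and Novoa [8] requires the projected nonlinearity to be $C^1$.

**Stability.** For smooth systems, the case $m=k$ is due to Malkin and Loud. See [1] for the work of Melnikov and Yagasaki on a nonsemisimple case, and [9] for criteria based on higher-order expansions. No stability result is obtained in [1].

## 2. New results

Call a curve $x\in C^1([0,T],\mathbb R^n)$ **$\varepsilon$-admissible** if $g(t,\cdot,\varepsilon)$ is differentiable at $x(t)$ for almost every $t$. By the theorems of Rademacher and Fubini, almost every constant translate of any curve is $\varepsilon$-admissible. For an admissible curve set
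$$J[x,\varepsilon]=B+\int U^{\top}g_x(t,x(t),\varepsilon)X\,dt,\qquad B=D_h\Big|_{h=0}\int U(t,h)^{\top}g(t,x_0(t),0)\,dt .$$

**Definition.** $\mathcal J$ is the convex hull of all limits of sequences $J[x_j,\varepsilon_j]$, where $\varepsilon_j\ge 0$, $\varepsilon_j\to0$, the curve $x_j$ is $\varepsilon_j$-admissible, and $x_j\to x_0$ in $C^1$. We call $\mathcal J$ **regular** if all its elements are invertible.

The set $\mathcal J$ is nonempty, compact and convex, and
$$\operatorname{dist}(J[x,\varepsilon],\mathcal J)\to0\quad\text{as }\|x-x_0\|_{C^1}+\varepsilon\to0.\tag{2}$$

A **null perturbation** is a periodic function $q(t,x,\varepsilon)$, with $q$ and $q_x$ continuous, whose own Malkin function vanishes identically. Replacing $g$ by $g+q$ does not change $M$. It translates $\mathcal J$ by the derivative of the Malkin function of $q$, so it does not change $\mathcal J$ either.

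Some statements use the following condition. It holds, for example, if $g=g_0(t,x)+\varepsilon g_1(t,x,\varepsilon)$ with $g_1$ uniformly Lipschitz in $x$.

> **(L)** The Lipschitz constant of $g(t,\cdot,\varepsilon)-g(t,\cdot,0)$ on a ball of fixed radius about $x_0(t)$ tends to $0$ as $\varepsilon\to0$, uniformly in $t$.

Put $\omega(\varepsilon)=\max_t|g(t,x_0(t),\varepsilon)-g(t,x_0(t),0)|$.

**Theorem 1.**

**(a)** If $\mathcal J$ is regular, then local uniqueness holds, and $\|x_\varepsilon-x_0\|_{C^1}=O(\varepsilon+\omega(\varepsilon))$.

**(b)** Assume (L), and suppose that $\mathcal J$ is not regular. Then there are a null perturbation $q$ and a sequence $\varepsilon_j\downarrow0$ such that $\dot x=f+\varepsilon_j(g+q)$ has two distinct periodic solutions for each $j$, both tending to $x_0$.

Thus, under (L), local uniqueness holds for every $g+q$ with $q$ null **if and only if** $\mathcal J$ is regular.

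The next theorem computes $\mathcal J$. We write $\partial$ for Clarke's generalized Jacobian [10], the convex hull of the limits of nearby Jacobians.

**Theorem 2.** In each of cases (i)–(iii), $M$ is differentiable at $0$ and $\mathcal J=\{DM(0)\}$.

**(i)** Condition (A9) holds.

**(ii)** $f$ is autonomous, $k=1$, $p(t,h)=x_0(t+h)$, and $g_t$ exists and is continuous.

**(iii)** $g=\Gamma\big(t,x,\varepsilon,\varphi_1(\sigma_1(t,x)),\dots,\varphi_l(\sigma_l(t,x))\big)$, where $\Gamma$ and the scalar functions $\sigma_i$ are $C^1$, the $\varphi_i:\mathbb R\to\mathbb R$ are Lipschitz, and $\frac{d}{dt}\sigma_i(t,x_0(t))\ne0$ almost everywhere.

Moreover:

**(iv)** Assume (L). With the integral taken over measurable selections,
$$\mathcal J\subset B+\int U^{\top}\,\partial_xg(t,x_0(t),0)\,X\,dt .$$
Equality holds if $y\mapsto g(t,x_0(t)+y,0)-g(t,x_0(t),0)$ is positively homogeneous of degree one for each $t$.

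The derivative of a dilating map is invertible wherever it exists. So Theorem 1(a) and case (i) contain the uniqueness theorem of [1].

In cases (ii) and (iii), a simple zero gives uniqueness without (A9). For instance, (ii) covers any autonomous Lipschitz perturbation of a nondegenerate cycle, together with a $C^1$ periodic forcing. In (iii), $\varphi_i'$ may be essentially discontinuous at every point. Case (iv) covers solutions that lie inside a kink set.

**Theorem 3.** In (a) and (c), assume that $\mathcal J$ is regular and $\omega(\varepsilon)=O(\varepsilon)$. In (b) and (c), assume that all eigenvalues of $\Phi$ other than $1$ lie in the open unit disc.

**(a)** Let $m>2k$. There is $c>0$ such that, for small $\varepsilon>0$, every matrix in $\partial P_\varepsilon(x_\varepsilon(0))$ has spectral radius at least $1+c\,\varepsilon^{k/m}$. The exponent $k/m$ is optimal. If $P_\varepsilon$ is differentiable at $x_\varepsilon(0)$, in particular if $x_\varepsilon$ is $\varepsilon$-admissible, then $x_\varepsilon$ is Lyapunov unstable.

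**(b)** Let $k<m\le2k$. For every such unperturbed system, whatever its Jordan structure, there are $C^1$ perturbations $g_+$ and $g_-$ with $M(0)=0$ and the same invertible $DM(0)$, with the following property. For all small $\varepsilon>0$, the solution $x_\varepsilon$ is exponentially stable for $g_+$ and unstable for $g_-$.

**(c)** Let $m=k$, and normalize $U$ by $U_0^{\top}X_0=I$. Suppose that some positive definite matrix $Q$ satisfies $QJ+J^{\top}Q<0$ for all $J\in\mathcal J$. Then $x_\varepsilon$ is exponentially stable for small $\varepsilon>0$. In cases (i)–(iii) of Theorem 2, it therefore suffices that all eigenvalues of $DM(0)$ have negative real part.

Part (a) needs no genericity assumption beyond regularity of $\mathcal J$. Part (b) shows that long Jordan blocks alone do not force instability, in contrast with the generic splitting described by Lidskii's theory [11].

**Example.** For $\lambda>0$ and $T=2\pi$, consider
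$$\dot x=\varepsilon(-x+\lambda\cos t\,|x|-\sin t).$$
Here $M(h)=-2\pi h$ for every $\lambda$, and Theorem 2(iv) gives
$$\mathcal J=[-2\pi-4\lambda,\,-2\pi+4\lambda].$$
In particular (A9) fails. For $\lambda<\pi/2$, Theorems 1 and 3 give a locally unique, exponentially stable periodic solution.

For $\lambda>\pi/2$, uniqueness fails even with $q=0$. The substitution $x=\varepsilon(\cos t+s)$ gives
$$\dot s=\varepsilon(-s-\cos t+\lambda\cos t\,|s+\cos t|).$$
On bounded sets, the displacement over one period is $\varepsilon a(s)+O(\varepsilon^2)$, where
$$a(s)=-2\pi s+\lambda\int\cos t\,|s+\cos t|\,dt.$$
The function $a$ is odd, $a'(0)=4\lambda-2\pi>0$, and $a(s)<0$ for large $s$. Hence there are at least three periodic solutions of size $O(\varepsilon)$. So even a linear Malkin function with a simple zero does not guarantee uniqueness.

In the variable $x+\sin t$, this equation satisfies the version of (A9) centred at the initial point, with $Z_\delta=\{t:|\sin t|\le2\delta\}$. That version is therefore insufficient.

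**Methods.** Regularity of $\mathcal J$ is modelled on the hypothesis of Clarke's inverse function theorem [10]. It becomes necessary here because Jacobians can be spliced in time, a device familiar from set-valued integration [12]. Scaling by $\varepsilon$ is used for smooth systems in [13]. The principle that a stable eigenvalue splitting has size $O(\sqrt\varepsilon)$, which underlies Theorem 3(a), is known in matrix perturbation theory; see Burke and Overton [14].

## 3. Proof of Theorem 1(a)

We use a standard fact.

> **(F)** Let $F$ be Lipschitz on a convex open set, with $DF\in\mathcal C$ almost everywhere, where $\mathcal C$ is compact and convex. Then $F(z)-F(z')\in\mathcal C(z-z')$ for all $z,z'$. Also $DF(z)\in\mathcal C$ wherever it exists, so $\partial F(z)\subset\mathcal C$.

Indeed, the mollifications of $F$ have derivatives in $\mathcal C$. They converge to $F$, and their derivatives converge to $DF(z)$ at every point $z$ of differentiability.

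The adjoint equation gives $U(t,h)^{\top}=U(0,h)^{\top}Y(t,h)^{-1}$. We also have
$$U(0,h)^{\top}(\Phi(h)-I)=0,\qquad(\Phi(h)-I)X(0,h)=0,\tag{3}$$
and, for every periodic $C^1$ function $y$,
$$\int U(t,h)^{\top}(\dot y-A(t,h)y)\,dt=0.\tag{4}$$

By the Fredholm alternative, $\dot y=Ay+d(t)$ has a periodic solution exactly when $\int U^{\top}d\,dt=0$. One can then choose it with $\|y\|_\infty\le C\|d\|_\infty$. Since $M(0)=0$, the equation
$$\dot w=Aw+g(t,x_0(t),0)\tag{5}$$
has periodic solutions. Put any one of them in (4) and differentiate at $h=0$. This gives
$$Bv=\int U^{\top}f_{xx}(t,x_0)[w,Xv]\,dt\qquad(v\in\mathbb R^k).\tag{6}$$

Write $\mathcal J^\gamma$ for the closed $\gamma$-neighbourhood of $\mathcal J$.

**Lemma 1.** For every $\gamma>0$ we have $M_\varepsilon(h)-M_\varepsilon(h')\in\mathcal J^\gamma(h-h')$ whenever $h$, $h'$ and $\varepsilon\ge0$ are small enough.

*Proof.* Fix $\varepsilon$ and consider
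$$h\mapsto\int U(t,h)^{\top}g(t,p(t,h)+c,\varepsilon)\,dt .$$
For almost every $c$, the curve $p(\cdot,h)+c$ is $\varepsilon$-admissible for almost every $h$. At such $h$, dominated convergence shows that this map is differentiable. Its derivative is $J[p(\cdot,h)+c,\varepsilon]+o(1)$ as $(h,c,\varepsilon)\to0$. Apply (2) and (F), then let $c\to0$. ∎

For the rest of this section, $\mathcal J$ is regular. Lemma 1 then gives
$$|M_\varepsilon(h)-M_\varepsilon(h')|\ge c|h-h'|\tag{7}$$
for small $h,h',\varepsilon$, with a fixed $c>0$.

Let $h$ be small and let $\zeta$ range over a bounded set. By Gronwall's inequality and Taylor's formula, the solution of (1) starting at $\xi(h)+\varepsilon\zeta$ has the form $p(\cdot,h)+\varepsilon y$ on $[0,T]$, where $y$ is uniformly bounded and
$$\dot y=A(t,h)y+g(t,p(t,h),\varepsilon)+O(\varepsilon),\qquad y(0)=\zeta.\tag{8}$$

Fix a complement $H$ of $\operatorname{range}X_0=\ker(\Phi-I)$. Every point near $\xi(0)$ is uniquely $\xi(h)+\eta$ with $h$ and $\eta\in H$ small. Choose a linear map $\Pi:\mathbb R^n\to\mathbb R^{n-k}$ such that $\Theta=\Pi(\Phi-I)|_H$ is invertible. Since $\ker U_0^{\top}=(\Phi-I)H$, the linear map
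$$R(h)z=(U(0,h)^{\top}z,\ \Pi z)$$
is invertible for small $h$.

**Existence.** For $\zeta\in H$ put
$$F_\varepsilon(h,\zeta)=\varepsilon^{-1}R(h)(P_\varepsilon(z)-z),\qquad z=\xi(h)+\varepsilon\zeta .$$
By (8), $F_\varepsilon$ converges locally uniformly to
$$F_0(h,\zeta)=\big(M(h),\ \Pi(\Phi(h)-I)\zeta+b(h)\big),$$
where $b$ is continuous. By (7), $F_0$ is injective for small $h$. It has a zero $(0,\zeta_0)$, so its Brouwer degree on each small ball about that zero is $\pm1$. Hence $F_\varepsilon$ has a zero in each such ball once $\varepsilon$ is small. This gives fixed points of $P_\varepsilon$ tending to $\xi(0)$.

**Location.** Let $z=\xi(h)+\eta$ be any fixed point of $P_\varepsilon$ near $\xi(0)$. Since $P_0\in C^2$ and $P_\varepsilon=P_0+O(\varepsilon)$,
$$0=(\Phi(h)-I)\eta+O(|\eta|^2)+O(\varepsilon).$$
As $\Phi-I$ is injective on $H$, this bounds $\eta$. Then (8) and (4) apply, and we obtain
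$$\eta=O(\varepsilon),\qquad M_\varepsilon(h)=O(\varepsilon).\tag{9}$$
Since $M_\varepsilon(0)=O(\omega(\varepsilon))$, inequality (7) gives $h=O(\varepsilon+\omega(\varepsilon))$. This proves the estimate in Theorem 1(a).

**Lemma 2.** There are $C,c>0$ such that for every small $\gamma>0$ there is $r>0$ with the following property. Let $0<\varepsilon<r$, and let $z=\xi(h)+\eta$ and $z'$ be fixed points of $P_\varepsilon$ in $B_r(\xi(0))$, possibly equal. Let $W$ be the open $\varepsilon^2$-neighbourhood of the segment $[z,z']$. Then almost everywhere in $W$,
$$DP_\varepsilon\in\mathcal C:=\{\Phi(h)+\varepsilon K:\ \|K\|\le C,\ U_0^{\top}KX_0\in\mathcal J^\gamma\}.$$
Moreover,
$$|\det(\Psi-I)|\ge c\,\varepsilon^k\qquad\text{for all }\Psi\in\mathcal C.\tag{10}$$

*Proof.* In this proof, $o(1)$ refers to $r\to0$ and is uniform in all choices. By (7) and (9), $z-z'=O(\varepsilon)$. So every solution starting in $W$ has the form $x=p(\cdot,h)+\varepsilon y$ of (8), with the same $h$.

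We claim that
$$\int U^{\top}f_{xx}(t,x_0)[y,X\,\cdot\,]\,dt=B+o(1).\tag{11}$$
Take any sequence of choices with $r\to0$. By (8), along a subsequence $y$ converges uniformly to a solution of (5). The two periodic functions corresponding to $z$ and $z'$ do the same. Up to $O(\varepsilon)$, the value $y(0)$ is a convex combination of their initial values. Thus, along a further subsequence, the limit of $y$ is a convex combination of periodic solutions of (5), and so is periodic. Now (6) proves (11).

The time-$t$ maps of (1) are locally bi-Lipschitz. By Rademacher and Fubini, $x$ is therefore $\varepsilon$-admissible for almost every initial point in $W$. At the initial point of an admissible solution, dominated convergence and Gronwall's inequality show that $P_\varepsilon$ is differentiable, with derivative given by the variational equation.

The coefficient matrix of that equation is $A(t,h)+\varepsilon E(t)$, where
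$$E=f_{xx}(t,x_0)[y,\cdot\,]+g_x(t,x,\varepsilon)+o(1)$$
is uniformly bounded. Variation of constants gives $DP_\varepsilon=\Phi(h)+\varepsilon K$, with
$$K=\Phi\int Y^{-1}EY\,dt+o(1).$$
By (11),
$$U_0^{\top}KX_0=\int U^{\top}EX\,dt+o(1)=J[x,\varepsilon]+o(1).$$
Together with (2), this proves the first assertion.

Let $\Psi=\Phi(h)+\varepsilon K\in\mathcal C$. Use the coordinates $(a,\eta)\mapsto X(0,h)a+\eta$ on the domain, where $\eta\in H$. By (3), the matrix of $R(h)(\Psi-I)$ is
$$\begin{pmatrix}\varepsilon\,(U_0^{\top}KX_0+o(1))&O(\varepsilon)\\ O(\varepsilon)&\Theta+o(1)\end{pmatrix}.$$
Its determinant is $\varepsilon^k\big(\det(U_0^{\top}KX_0)\det\Theta+o(1)\big)$. For small $\gamma$, the determinant is bounded away from zero on $\mathcal J^\gamma$. This proves (10). ∎

**Uniqueness.** The set $\mathcal C$ is compact and convex. By (F), two fixed points $z,z'$ as in Lemma 2 satisfy $z-z'=\Psi(z-z')$ for some $\Psi\in\mathcal C$. By (10), $z=z'$. This completes the proof of Theorem 1(a). ∎

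## 4. Proof of Theorem 1(b)

The first step is to realize every matrix of the convex hull $\mathcal J$ along a single sequence of periodic curves.

Let $\mathcal G$ be the set of weak-\* limits in $L^\infty$ of sequences $g_x(\cdot,x_j(\cdot),0)$, where the $x_j$ are $0$-admissible and $x_j\to x_0$ in $C^1$.

**Lemma 3.** The set $\mathcal G$ is weak-\* compact and convex. If $G,G'\in\mathcal G$ and $S\subset[0,T]$ is measurable, then $1_SG+(1-1_S)G'\in\mathcal G$. Every element of $\mathcal G$ arises from periodic $C^1$ curves. Under (L),
$$\mathcal J=\Big\{B+\int U^{\top}GX\,dt:\ G\in\mathcal G\Big\}.\tag{12}$$

*Proof.* Bounded subsets of $L^\infty$ are weak-\* metrizable and relatively compact. A diagonal argument shows that $\mathcal G$ is closed, hence compact. The same holds for the subset arising from periodic curves.

Let $G,G'$ arise from $x_j,x_j'$, and let $\delta>0$. Choose a smooth function $\chi:[0,T]\to[0,1]$ that vanishes near both endpoints and equals $1_S$ outside a set of measure less than $\delta$. Put
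$$\tilde x_j=\chi x_j+(1-\chi)x_j'+\chi(1-\chi)c_j .$$
Apply Fubini's theorem on $\{0<\chi<1\}$ to choose vectors $c_j\to0$ for which $\tilde x_j$ is $0$-admissible. Since $\chi$ is fixed, $\tilde x_j\to x_0$ in $C^1$.

Any weak-\* cluster point of the Jacobians along $\tilde x_j$ equals $G$ on $\{\chi=1\}$ and $G'$ on $\{\chi=0\}$. Letting $\delta\to0$ proves the splicing property.

If we take $S=[0,T]$ and let $x_j'$ be admissible constant translates of $x_0$, then $\tilde x_j$ is periodic. So every $G\in\mathcal G$ arises from periodic curves. Convexity follows from splicing, because each constant in $[0,1]$ is a weak-\* limit of indicator functions.

Let $\mathcal I$ be the right side of (12). It is a compact convex subset of $\mathcal J$. Given $\gamma>0$, compactness shows that $J[x,0]\in\mathcal I^\gamma$ for all $0$-admissible $x$ close enough to $x_0$.

Now let $\varepsilon$ be small, and let $x$ be $\varepsilon$-admissible and close to $x_0$. For almost every small $c$, the curve $x+c$ is both $0$- and $\varepsilon$-admissible. By (L), $J[x+c,\varepsilon]\in\mathcal I^{2\gamma}$. Average over $c$ with a mollifier and shrink its support. As in the proof of (F), the averaged Jacobians converge to $g_x(t,x(t),\varepsilon)$ for almost every $t$. Hence $J[x,\varepsilon]\in\mathcal I^{2\gamma}$. Since $\gamma$ is arbitrary, $\mathcal J\subset\mathcal I$. ∎

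Suppose now that $Jv=0$ for some $J\in\mathcal J$ and $v\ne0$. By Lemma 3, $J=B+\int U^{\top}GX\,dt$, where $G$ arises from periodic $0$-admissible curves $x_j$. Put $\varepsilon_j=1/j$. After passing to a subsequence of the curves, we may assume
$$\|x_j-x_0\|_{C^1}=o(\varepsilon_j).$$

**The first solution.** Let $w$ be a periodic solution of (5), and put
$$q_0(t,x)=f_x(t,x)w(t)-\dot w(t),\qquad \hat g=g+q_0 .$$
By (4), $q_0$ is a null perturbation. By (5), $\hat g(t,x_0(t),0)=0$. Therefore
$$a_j(t):=\varepsilon_j^{-1}\big(\dot x_j-f(t,x_j)\big)-\hat g(t,x_j,\varepsilon_j)\to0$$
uniformly in $t$.

**The second solution.** The function $\nu=Xv$ is a nowhere vanishing periodic solution of $\dot\nu=A\nu$. By admissibility and dominated convergence, we can choose $0<s_j\le\varepsilon_j^2$ so small that
$$d_j(t)=\frac{\hat g(t,x_j+s_j\nu,0)-\hat g(t,x_j,0)}{s_j}$$
is within $1/j$ of $\hat g_x(t,x_j,0)\nu$ in $L^1$. The $d_j$ are continuous, periodic and uniformly bounded. By (6),
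$$\int U^{\top}d_j\,dt\to\int U^{\top}\big(G\nu+f_{xx}(t,x_0)[w,\nu]\big)\,dt=Jv=0 .$$

Thus $b_j=(\int U^{\top}U\,dt)^{-1}\int U^{\top}d_j\,dt$ tends to $0$. By the Fredholm alternative, there are uniformly bounded periodic solutions $y_j$ of
$$\dot y_j=Ay_j+d_j-Ub_j .$$
Put $\Delta_j=s_j(\nu+\varepsilon_jy_j)$. Uniformly in $t$,
$$\begin{aligned}
\dot\Delta_j&=A\Delta_j+\varepsilon_js_j(d_j+o(1)),\\
f(t,x_j+\Delta_j)-f(t,x_j)&=A\Delta_j+o(\varepsilon_js_j),\\
\hat g(t,x_j+\Delta_j,\varepsilon_j)-\hat g(t,x_j,\varepsilon_j)&=s_j(d_j+o(1)).
\end{aligned}$$
The second line uses $\|x_j-x_0\|_\infty+s_j=o(\varepsilon_j)$. The third uses (L) and the Lipschitz continuity of $\hat g$. Consequently
$$r_j:=\frac{\dot\Delta_j-f(t,x_j+\Delta_j)+f(t,x_j)}{\varepsilon_j}-\hat g(t,x_j+\Delta_j,\varepsilon_j)+\hat g(t,x_j,\varepsilon_j)=o(s_j).$$
After discarding finitely many $j$, we have $|\Delta_j(t)|\ge cs_j$ for a fixed $c>0$. So the matrices $C_j=r_j\Delta_j^{\top}/|\Delta_j|^2$ tend uniformly to $0$, and $C_j\Delta_j=r_j$.

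**The perturbation.** Define $q(t,x,0)=q_0(t,x)$ and
$$q(t,x,\varepsilon_j)=q_0(t,x)+a_j(t)+C_j(t)(x-x_j(t)).$$
Interpolate linearly in $\varepsilon$ between consecutive $\varepsilon_j$, and extend constantly beyond the largest one. Since $a_j,C_j\to0$ uniformly, $q$ and $q_x$ are continuous. Hence $q$ is a null perturbation. By construction, $x_j$ and $x_j+\Delta_j$ are distinct periodic solutions of $\dot x=f+\varepsilon_j(g+q)$, and both tend to $x_0$. ∎

## 5. Proof of Theorem 2

If $\mathcal J=\{J\}$, Lemma 1 with $\varepsilon=0$ shows that $DM(0)=J$. In (i)–(iii) it is therefore enough to show that $\mathcal J$ is a single point. Let $(x_j,\varepsilon_j)$ denote any sequence as in the definition of $\mathcal J$.

**(i)** Fix a $0$-admissible curve $x'$ within distance $\delta/2$ of $x_0$. Let $x$ be $\varepsilon$-admissible and within the same distance, with $\varepsilon\le\delta$. Apply (A9) with $\zeta=x(t)-x'(t)$. For almost every $t\notin Z_\delta$, it gives
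$$\|g_x(t,x(t),\varepsilon)-g_x(t,x'(t),0)\|\le\gamma(\delta).$$
Hence $\operatorname{diam}\mathcal J=O(\gamma(\delta))$. Let $\delta\to0$.

**(ii)** Here $X=\dot x_0$, so $\dot x_j\to X$ uniformly. The function $t\mapsto g(t,x_j(t),\varepsilon_j)$ is Lipschitz, with derivative $g_t+g_x\dot x_j$ almost everywhere. Integration by parts gives
$$\int U^{\top}g_x(t,x_j,\varepsilon_j)X\,dt\to-\int\big(\dot U^{\top}g(t,x_0,0)+U^{\top}g_t(t,x_0,0)\big)\,dt,$$
since the boundary term tends to $0$ by periodicity. The limit does not depend on the sequence.

**(iii)** Fix $i$. The functions $s_j(t)=\sigma_i(t,x_j(t))$ converge in $C^1$ to $s(t)=\sigma_i(t,x_0(t))$. Outside a set of arbitrarily small measure, $[0,T]$ is covered by finitely many compact intervals on which $\dot s\ne0$.

On such an interval $I$, we have $|\dot s|,|\dot s_j|\ge c>0$ for large $j$. So preimages of null sets under $s_j|_I$ are null, and
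$$\|\psi\circ s_j\|_{L^1(I)}\le c^{-1}\|\psi\|_{L^1}$$
for every integrable $\psi$. The same holds for $s$. Approximating $\varphi_i'$ locally in $L^1$ by continuous functions gives $\varphi_i'\circ s_j\to\varphi_i'\circ s$ in $L^1(I)$.

By the chain rule, the bounded sequence $g_x(\cdot,x_j,\varepsilon_j)$ converges in measure to a limit that does not depend on the sequence. So $J[x_j,\varepsilon_j]$ has a limit that does not depend on it either.

**(iv)** The set-valued integral is compact and convex, and its support function is the integral of the pointwise support functions [12]. For a $k\times k$ matrix $\Lambda$, put
$$\kappa_t(G)=\operatorname{tr}\big(\Lambda^{\top}U(t)^{\top}GX(t)\big),\qquad \bar\kappa(t)=\max\{\kappa_t(G):G\in\partial_xg(t,x_0(t),0)\}.$$
For $0$-admissible $x_j\to x_0$ we have $\limsup_j\kappa_t(g_x(t,x_j(t),0))\le\bar\kappa(t)$ almost everywhere. Fatou's lemma and (12) give the inclusion.

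In the homogeneous case, $G_y(t)=g_x(t,x_0(t)+y,0)$ is unchanged when $y$ is replaced by $y/j$. So $G_y\in\mathcal G$ for almost every $y$. By homogeneity and (F), $\bar\kappa(t)=\operatorname{ess\,sup}_y\kappa_t(G_y(t))$.

Take independent standard Gaussian vectors $y_1,y_2,\dots$. By Fubini's theorem, almost surely all $G_{y_i}$ lie in $\mathcal G$ and $\sup_i\kappa_t(G_{y_i}(t))=\bar\kappa(t)$ for almost every $t$. Splicing gives, for each $N$, an element $G\in\mathcal G$ with
$$\kappa_t(G(t))=\max_{i\le N}\kappa_t(G_{y_i}(t)).$$
Letting $N\to\infty$ shows that the two convex sets have the same support function. ∎

## 6. Proof of Theorem 3

In (a) and (c), apply Lemma 2 with $z=z'=x_\varepsilon(0)$. Since $\omega(\varepsilon)=O(\varepsilon)$, we have $h=O(\varepsilon)$. Hence
$$\Psi=\Phi+O(\varepsilon)\qquad\text{uniformly for }\Psi\in\mathcal C .$$
By (F), $\partial P_\varepsilon(z)\subset\mathcal C$. Below, $c$ denotes various positive constants.

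### Part (a)

Let $1+\mu_1,\dots,1+\mu_m$ be the eigenvalues of $\Psi\in\mathcal C$ near $1$, and put $\rho=\max_i|\mu_i|$. The other eigenvalues are bounded, so (10) gives
$$\rho^m\ge\prod_i|\mu_i|\ge c\,\varepsilon^k .$$
Since $m>2k$, it follows that $\varepsilon=o(\rho^2)$.

Integrating over a fixed small circle about $1$ gives
$$\sum_i\mu_i^{\,l}=\frac1{2\pi \mathrm i}\oint(\lambda-1)^l\operatorname{tr}(\lambda I-\Psi)^{-1}\,d\lambda\qquad(l=1,2).$$
The right side is analytic in $\Psi$ and vanishes at $\Phi$. So both power sums are $O(\varepsilon)$. For small $\varepsilon$,
$$2\sum_i(\operatorname{Re}\mu_i)^2=\sum_i|\mu_i|^2+\operatorname{Re}\sum_i\mu_i^2\ge\rho^2/2 .$$
Thus $|\operatorname{Re}\mu_i|\ge\rho/(2\sqrt m)$ for some $i$. Since $\sum_i\operatorname{Re}\mu_i=o(\rho)$, some $\mu_i$ has real part at least $c\rho$. For this eigenvalue, $|1+\mu_i|\ge1+c\,\varepsilon^{k/m}$.

Suppose that $\Psi=DP_\varepsilon(z)$ exists. The usual cone argument then gives instability. Split a displacement from $z$ as $u+v$, according to the spectrum of $\Psi$ outside and inside the closed unit disc. Choose norms with $|\Psi u|\ge a|u|$ and $|\Psi v|\le b|v|$, where $a>\max(1,b)$. The nonlinear remainder is $o(|u|+|v|)$. So near $z$ the cone $|v|\le|u|$ is forward invariant, and $|u|$ grows geometrically in it.

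Optimality of the exponent is proved after part (b).

### Part (b)

Let $V$ be the generalized eigenspace of $\Phi$ for the eigenvalue $1$, and let $V'$ be the complementary spectral subspace. Write $\Phi|_V=e^N$, where $N$ is real and nilpotent, with $k$ Jordan blocks.

**Realizing a matrix perturbation.** Let $E(\varepsilon)$ be a polynomial family of operators on $V$. For small $\varepsilon$ put
$$\Psi(\varepsilon)=e^{N+\varepsilon E(\varepsilon)}\oplus\Phi|_{V'},\qquad \Lambda(\varepsilon)=\varepsilon^{-1}\log\big(\Phi^{-1}\Psi(\varepsilon)\big).$$
The family $\Lambda$ is real analytic near $0$. Extend it smoothly from a small interval to $[0,1]$. Take a smooth function $\chi$ supported in $(0,T)$ with $\int\chi\,dt=1$. Define
$$g(t,x,\varepsilon)=\chi(t)\,Y(t)\Lambda(\varepsilon)Y(t)^{-1}(x-x_0(t)),$$
extended periodically in $t$.

Then $x_0$ solves (1) for all $\varepsilon$. Its variational equation has fundamental matrix $Y(t)\exp\big(\varepsilon\Lambda(\varepsilon)\int_0^t\chi\big)$, and so has monodromy $\Psi(\varepsilon)$. Moreover $M(0)=0$. Since $NX_0=0$ and $U_0^{\top}N=0$,
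$$DM(0)=U_0^{\top}\Lambda(0)X_0=U_0^{\top}\Psi'(0)X_0=U_0^{\top}E(0)X_0 .$$
Thus $DM(0)$ represents, in fixed bases, the map $\ker N\to V/\operatorname{range}N$ induced by $E(0)$.

It remains to construct families $E_\pm$ that induce the same invertible map and satisfy
$$\det(\mu I-N-\varepsilon E_\pm(\varepsilon))=(\mu^2\pm\varepsilon\mu+\varepsilon)^{m-k}(\mu+\varepsilon)^{2k-m}.\tag{13}$$
With the plus sign, all roots have negative real part. With the minus sign, some root has positive real part, because $m>k$. So (13) gives the required stability and instability.

**Grouping the Jordan blocks.** Attach $\ell-1$ blocks of size one to each block of size $\ell+1\ge2$. If there are $k_1$ blocks of size one, this uses $m-2k+k_1\le k_1$ of them. On the remaining $2k-m$ blocks, put $E_\pm=-1$.

On one group, use coordinates $\alpha_0,\dots,\alpha_\ell,\beta_1,\dots,\beta_{\ell-1}$ in which the linear vector field $N$ is $\dot\alpha_i=\alpha_{i-1}$ for $1\le i\le\ell$, with all other derivatives zero. Write $\beta_0=\alpha_0$ and $\beta_\ell=0$. Define $N+\varepsilon E$ as the linear vector field
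$$\dot\alpha_i=\alpha_{i-1},\qquad \dot\beta_{i-1}=\varepsilon(\beta_i-a_i\alpha_i-b_i\alpha_{i-1})\qquad(1\le i\le\ell).$$

Deleting the row and column of $\alpha_0$ leaves a nilpotent matrix of size $2\ell-1$. Eliminate the other coordinates from the eigenvalue equations, starting from $\alpha_i=\mu^{-i}\alpha_0$. The Schur complement formula then gives the characteristic polynomial
$$\mu^{2\ell}+\sum_{i=1}^{\ell}\varepsilon^i(a_i+b_i\mu)\mu^{2\ell-2i}.$$

In $(\mu^2+\varepsilon(1\pm\mu))^\ell$, the coefficient of $\mu^{2\ell-j}$ is divisible by $\varepsilon^{\lceil j/2\rceil}$. We can therefore choose $a_i$ and $b_i$, polynomial in $\varepsilon$, so that the two polynomials agree. For either sign, $a_\ell=1$. The numbers $\ell$ sum to $m-k$ over all groups, which proves (13).

On each group, the induced map $\ker N\to V/\operatorname{range}N$ is
$$(\beta_1,\dots,\beta_{\ell-1},\alpha_\ell)\mapsto(\beta_1,\dots,\beta_{\ell-1},-\alpha_\ell).$$
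It is invertible and does not depend on the sign. This proves (b).

**Optimality in (a).** The realization above works for any $m$ and $k$. Order the Jordan chains of $N$ cyclically. Let $E$ send the kernel vector of each chain to the generating vector of the next, and annihilate the other basis vectors. Then $DM(0)$ is invertible, and $N+\varepsilon E$ has characteristic polynomial $\mu^m-\varepsilon^k$. If the other multipliers lie in the unit disc, the monodromy has spectral radius $\exp(\varepsilon^{k/m})$.

### Part (c)

By (3),
$$U_0^{\top}(\Phi(h)-I)X_0=(U_0-U(0,h))^{\top}(\Phi(h)-I)(X_0-X(0,h))=o(\varepsilon).$$
Write vectors as $X_0a+b$ with $b\in\ker U_0^{\top}$. In these coordinates, every $\Psi\in\mathcal C$ has the form
$$\begin{pmatrix}I+\varepsilon(J+o(1))&O(\varepsilon)\\ O(\varepsilon)&\Phi_s+O(\varepsilon)\end{pmatrix},\qquad J\in\mathcal J^\gamma,$$
where $\Phi_s$ has spectral radius less than $1$.

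Put $|a|_Q=(a^{\top}Qa)^{1/2}$. If $\gamma$ and $\varepsilon$ are small, compactness of $\mathcal J$ shows that the upper left block has norm at most $1-2c\varepsilon$ for $|\cdot|_Q$. Choose a norm $|\cdot|_s$ in which $\Phi_s$ is a strict contraction.

In the norm $|a|_Q+\sqrt\varepsilon\,|b|_s$, the lower left block has size $O(\varepsilon^{3/2})$ and the upper right block has size $O(\varepsilon^{1/2})$. Hence every $\Psi\in\mathcal C$ has norm at most $1-c\varepsilon$. By (F), $P_\varepsilon$ is a contraction near its fixed point. So $x_\varepsilon$ is exponentially stable.

If $\mathcal J=\{DM(0)\}$ and all eigenvalues of $DM(0)$ have negative real part, the Lyapunov equation supplies $Q$. ∎

## References

1. A. Buică, J. Llibre, O. Makarenkov, *Bifurcations from nondegenerate families of periodic solutions*, arXiv:0909.4350. Journal version: J. Differential Equations 252 (2012), 3899–3919. Numbering here follows the arXiv version.
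2. I. G. Malkin, *On Poincaré's theory of periodic solutions*, Prikl. Mat. Mekh. 13 (1949), 633–646.
3. W. S. Loud, *Periodic solutions of a perturbed autonomous system*, Ann. of Math. 70 (1959), 490–529.
4. A. Buică, A. Daniilidis, *Stability of periodic solutions for Lipschitz systems obtained via the averaging method*, Proc. Amer. Math. Soc. 135 (2007).
5. A. Buică, J. Llibre, O. Makarenkov, *Asymptotic stability of periodic solutions for nonsmooth differential equations with application to the nonsmooth van der Pol oscillator*, arXiv:0709.4462.
6. M. Kamenskii, O. Makarenkov, P. Nistri, *A continuation principle for a class of periodically perturbed autonomous systems*, arXiv:0709.4677.
7. D. D. Novaes, *An averaging result for periodic solutions of Carathéodory differential equations*, arXiv:2108.01551.
8. J. Mawhin, J. Novoa, *An abstract averaging method for quasilinear equations*, arXiv:2610.02155.
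9. M. R. Cândido, D. D. Novaes, *On the stability of smooth branches of periodic solutions for higher order perturbed differential equations*, Qual. Theory Dyn. Syst. 25 (2026), Article 52.
10. F. H. Clarke, *Optimization and Nonsmooth Analysis*, Wiley, 1983.
11. J. Moro, J. V. Burke, M. L. Overton, *On the Lidskii–Vishik–Lyusternik perturbation theory for eigenvalues of matrices with arbitrary Jordan structure*, SIAM J. Matrix Anal. Appl. 18 (1997), 793–817.
12. J.-P. Aubin, H. Frankowska, *Set-Valued Analysis*, Birkhäuser, 1990, Chapter 8.
13. M. Kamenskii, O. Makarenkov, P. Nistri, *Variables scaling to solve a singular bifurcation problem with applications to periodically perturbed autonomous systems*, arXiv:0909.4258.
14. J. V. Burke, M. L. Overton, *Stable perturbations of nonsymmetric matrices*, Linear Algebra Appl. 171 (1992), 249–273.
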